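\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\WK}{WK^{\acute{e}t}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{[[#1]]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the codescent estimates for \'etale wild kernels in $p$-adic Lie extensions}
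\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent Lim bounded the kernels and cokernels of the codescent maps of \'etale wild kernels in five families of $p$-adic Lie extensions, treating each family separately. We prove all of these bounds at once, for a class of extensions containing the five families. Each Galois group that occurs, global or local, has an element which is central modulo an abelian normal subgroup and acts on that subgroup by a scalar. The $p^n$-th power of this element gives an explicit annihilator of the cohomology at the $n$-th layer, and the bounds follow.
\end{abstract}

\section{Introduction}

Fix a prime $p$, an integer $i\geq 1$ and a number field $F$, which is totally imaginary if $p=2$. Let $S$ be a finite set of primes of $F$ containing those above $p$ and infinity, and let $G_S(F)$ be the Galois group of the maximal extension of $F$ unramified outside $S$. The \'etale wild kernel
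\[ \WK_{2i}(F)=\ker\Big(H^2\big(G_S(F),\Zp(i+1)\big)\lra\bigoplus_{v\in S}H^2\big(F_v,\Zp(i+1)\big)\Big) \]
is a higher analogue of the $p$-part of the wild kernel in $K_2(F)$. It appears in dual form in the work of Schneider \cite{Sch}, and its codescent in finite extensions was studied by Kolster and Movahhedi \cite{KM}.

Let $F_\infty/F$ be a Galois extension, unramified outside $S$, whose group $G$ is uniform pro-$p$ of dimension $d\geq1$. Let $F_n$ be the fixed field of $G_n=G^{p^n}$. The main result of Lim \cite{Lim} estimates the kernel and cokernel of the codescent map
\begin{equation}\label{codescent}
\Big(\varprojlim_m\WK_{2i}(F_m)\Big)_{G_n}\lra\WK_{2i}(F_n).
\end{equation}
It consists of five statements \cite[Propositions 4.2--4.5 and 4.9]{Lim}. They concern $\Zp$-extensions, $\Zp^d$-extensions, multi-False-Tate extensions, the extension $F(E[p^\infty])$ of an elliptic curve without complex multiplication, and composita of the last two kinds. The difficulty is to show that certain cohomology groups of $G_n$ and of its decomposition subgroups, with coefficients in $\Qp/\Zp(-i)$, have order $p^{O(n)}$. For abelian groups, Lim combines a finiteness theorem of Serre with an annihilation result of Cuoco--Monsky. For the others he uses Tate's lemma, two inductions on the number of Kummer generators, a product decomposition of $G$, and separate local computations. He notes in his introduction that a common proof is lacking.

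The purpose of this paper is to give one (Theorem \ref{main}). We write down an integer that kills the cohomology, and so avoid computing it. Let $\chi$ be the cyclotomic character and let $D$ be one of the groups in question. We find an abelian normal subgroup $N$ of $D$ and an element $\sigma$, with $u=\chi(\sigma)$ of infinite order, such that $\sigma$ is central modulo $N$ and acts on $N$ by $u$. Inner automorphisms act trivially on cohomology, and it follows that the cohomology in degree $k$ at level $n$ is killed by
\[ (u^{ip^n}-1)(u^{(i+1)p^n}-1)\cdots(u^{(i+k)p^n}-1). \]
This number has valuation $O(n)$, which gives finiteness and the growth rate together. The property required of $\sigma$ passes to composita, and it is automatic for abelian and Kummer extensions. Hence no induction is needed, and only $E[p^\infty]$ has to be examined. There $\sigma$ is a homothety or an element of inertia. Besides Galois cohomology and basic facts on uniform groups, we use only the classical description of the Tate module of an elliptic curve, which is also an input to \cite{Lim}.

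Several ingredients are due to others. We follow \cite{Lim} in passing to a fine Selmer group and applying the control argument of Mazur \cite{Maz} and Greenberg \cite{Gr}; see also \cite{KL}. Bounding an order by an exponent and a rank, and the shift of the Tate twist along a Kummer direction, both occur in individual cases in \cite{Lim}. Annihilation by a central element is Sah's lemma \cite{Sah}, whose use with homotheties is standard (see for instance \cite{LT}). Proposition \ref{key} may be viewed as an integral form of a simple case of Serre's eigenvalue criterion for the vanishing of Lie algebra cohomology \cite{SerreII}, a criterion applied to Galois groups in \cite{CSW}. Our contribution is to isolate one condition which gives the quantitative bound and holds for all the groups involved.

The paper is arranged as follows. Section \ref{uniform sec} contains the cohomological estimate, and Section \ref{arith sec} produces the elements $\sigma$. The proof of the theorem is completed in Section \ref{codescent sec}. Section \ref{growth sec} records growth formulas that follow from it. Two further applications in \cite{Lim} depend on a separate assertion about Iwasawa modules, and we do not claim them. The reason is given among the examples of Section \ref{examples sec}.

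\section{Uniform pro-$p$ groups}\label{uniform sec}

For a finite $p$-group $M$, define $\ord_p(M)$ by $|M|=p^{\ord_p(M)}$. Any bound on $\ord_p(M)$ includes the assertion that $M$ is finite. We write $v_p$ for the $p$-adic valuation.

Let $G$ be a uniform pro-$p$ group of dimension $d$ in the sense of \cite{DSMS}, and put $G_n=G^{p^n}$. For a closed subgroup $D$ of $G$, put $D_n=D\cap G_n$. We use the following facts from \cite[Chapters 3 and 4]{DSMS}.
\begin{itemize}
\item[(U1)] The map $x\mapsto x^{p^n}$ is a bijection from $G$ onto $G_n$, and $[G:G_n]=p^{dn}$. In particular $G$ is torsion-free.
\item[(U2)] Every closed subgroup of $G$ is topologically generated by at most $d$ elements and has an open uniform subgroup.
\item[(U3)] Each $G_n$ is uniform, and has a pro-$p$ presentation with $d$ generators and $\binom d2$ relations.
\end{itemize}

The first lemma is well known (cf.\ \cite[Chapter 4, Exercise 14]{DSMS}). It will be used to count primes.

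\begin{lemma}\label{index}
If $D$ is a closed subgroup of $G$ of dimension $t$, then $[G:DG_n]=O(p^{(d-t)n})$.
\end{lemma}

\begin{proof}
Choose an open uniform subgroup $U$ of $D$, and $c$ with $D_c\subseteq U^p$. We show by induction that $D_{c+n}\subseteq U^{p^{n+1}}$. Let $n\geq1$ and $x\in D_{c+n}$. Then $x=y^{p^n}$ with $y\in U$ by induction, and $x=z^{p^n}$ with $z\in G_c$. By (U1), $y=z\in D_c\subseteq U^p$, as required. Hence $[D:D_{c+n}]\geq p^{tn}$, and the lemma follows from $[G:DG_n]=p^{dn}/[D:D_n]$.
\end{proof}

\begin{defn}
Let $D$ be a profinite group and let $u\in\Zp^\times$ have infinite order. An element $\sigma\in D$ is a \emph{dilation of ratio $u$} if $D$ has a closed normal abelian pro-$p$ subgroup $N$ such that
\[ \sigma \text{ is central in } D/N \qquad\text{and}\qquad \sigma x\sigma^{-1}=x^u \text{ for all } x\in N. \]
\end{defn}

\begin{proposition}\label{key}
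Let $D$ be a closed subgroup of $G$, and let $B$ be a discrete $D$-module whose underlying group is a subgroup of $\Qp/\Zp$. Suppose that $D$ contains a dilation $\sigma$ of ratio $u$ which acts on $B$ as $u^{-i}$. Let $k=1$, or let $k=2$ and $D=G$. Then
\[ \ord_p H^k(D_n,B)=O(n). \]
If $\dim D=1$, then $O(n)$ may be replaced by $O(1)$.
\end{proposition}

\begin{proof}
By (U2) and (U3), $\dim H^k(D_n,\Fp)\leq d^k$. If $B$ is finite, its composition factors are trivial modules $\Fp$, so $\ord_pH^k(D_n,B)\leq d^k\ord_p(B)$. We may therefore assume that $B=\Qp/\Zp$.

Let $N$ be as in the definition. Since $\Aut(B)$ is abelian, $\sigma$ remains central in $D/N$ if we replace $N$ by the kernel of its action on $B$, and we do so. The group $N_n=N\cap G_n$ is a free $\Zp$-module of finite rank acting trivially on $B$. The Hochschild--Serre spectral sequence thus reads
\[ E_2^{a,b}=H^a\Big(D_n/N_n,\ \Hom\big(\textstyle\bigwedge^bN_n,B\big)\Big)\Longrightarrow H^{a+b}(D_n,B). \]
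The element $\sigma^{p^n}$ lies in $D_n$, is central in $D_n/N_n$, and acts on $\Hom(\bigwedge^bN_n,B)$ as the scalar $u^{-(i+b)p^n}$. So it acts on $E_2^{a,b}$ by the same scalar. But a group acts trivially on its own cohomology. Hence $u^{(i+b)p^n}-1$ kills $E_2^{a,b}$, and $H^k(D_n,B)$ is killed by
\[ m_n=\prod_{b=0}^k\big(u^{(i+b)p^n}-1\big). \]
As $i+b\geq1$ and $u$ has infinite order, $m_n\neq0$ and $v_p(m_n)\leq(k+1)n+O(1)$. The sequence $0\to\Fp\to B\xrightarrow{p}B\to0$ shows that $H^k(D_n,B)[p]$ is a quotient of $H^k(D_n,\Fp)$. Therefore
\begin{equation}\label{explicit}
\ord_pH^k(D_n,B)\leq d^k\,v_p(m_n)=O(n).
\end{equation}

If $\dim D=1$, then $D_n\cong\Zp$ for large $n$. For these $n$ we have $H^2(D_n,B)=0$, while $H^1(D_n,B)$ is a finite quotient of the divisible group $B$ and so also vanishes.
\end{proof}

\section{Arithmetic preliminaries}\label{arith sec}

\subsection{Tate modules}

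For a field $K$ of characteristic zero, write $G_K=\Gal(\overline K/K)$ and let $\chi:G_K\to\Zp^\times$ be the cyclotomic character. Suppose that $K$ is a number field or a finite extension of $\Qp$. Let $E/K$ be an elliptic curve and $T=T_pE$, so that $\det T=\chi$. We recall two classical facts.
\begin{itemize}
\item[(E1)] Suppose that $K$ is a number field, or that $K$ is $p$-adic and $E$ has potentially good supersingular reduction. Then the Lie algebra of the image of $G_K$ in $\Aut(T)$ is $\End(T\otimes\Qp)$ or a Cartan subalgebra of it \cite[II.2.8, IV.2.2 and IV.A.2.2]{Serre}. In particular, the image has dimension at least $2$ and contains a homothety of infinite order.
\item[(E2)] Otherwise $K$ is $p$-adic, and $E$ has split multiplicative or good ordinary reduction over a finite Galois extension $K'/K$. There is then an exact sequence $0\to T'\to T\to T''\to0$, with $T'$ and $T''$ free of rank one, such that the inertia group $I$ of $K'$ acts by $\chi$ on $T'$ and trivially on $T''$ \cite[IV.A.1.2 and IV.A.2.4]{Serre}.
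\end{itemize}
In (E2), the line $T'$ is the $\chi$-eigenspace of the normal subgroup $I$ of $G_K$, so it is stable under $G_K$.

\subsection{Dilations in Galois groups}

We say that $\sigma\in G_K$ \emph{dilates} a Galois extension $L/K$ if $\chi(\sigma)$ has infinite order and the image of $\sigma$ in $\Gal(L/K)$ is a dilation of ratio $\chi(\sigma)$. Put
\[ \Omega(K,E)=K^{\mathrm{ab}}\Big(E[p^\infty],\sqrt[p^\infty]{K^\times}\Big). \]
Here and below, the symbol $\sqrt[p^\infty]{\ \ }$ means that all $p$-power roots are adjoined.

\begin{proposition}\label{exist}
Some element of $G_K$ dilates the Galois extension $L/K$ in each of the following situations.
\begin{itemize}
\item[$(a)$] $K$ is a number field or a finite extension of $\Qp$, and $L\subseteq\Omega(K,E)$.
\item[$(b)$] $K$ is a finite extension of $\Q_\ell$ with $\ell\neq p$, and $L/K$ is pro-$p$.
\end{itemize}
\end{proposition}

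\begin{proof}
$(a)$ If $\sigma$ dilates an extension, it dilates every Galois subextension: take the image of $N$. If $\sigma$ dilates extensions $L_j/K$, with subgroups $N_j$, it dilates their compositum: embed its group $D$ in $\prod_j\Gal(L_j/K)$ and take $N=D\cap\prod_jN_j$.

Every $\sigma$ with $\chi(\sigma)$ of infinite order dilates $K^{\mathrm{ab}}$, with $N=1$. It also dilates $K(\sqrt[p^\infty]{K^\times})$, with $N$ the Galois group over $K(\mu_{p^\infty})$, because Kummer theory embeds this group equivariantly in $\Hom(K^\times,\Zp(1))$. So it suffices to dilate $K(E[p^\infty])$. Let $D$ be the Galois group of this extension.

In case (E1), take $\sigma$ acting as a homothety of infinite order, and $N=1$. In case (E2), let $N$ be the kernel of the action of $D$ on $T'\oplus T''$. Then $D/N$ is abelian, and $x\mapsto x-1$ embeds $N$ equivariantly in $\Hom(T'',T')$, on which $I$ acts by $\chi$. Take any $\sigma\in I$ with $\chi(\sigma)$ of infinite order.

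$(b)$ The extension is tame. Let $N$ be its inertia group, $\sigma$ an arithmetic Frobenius element, and $q$ the order of the residue field. Then $N$ and $\Gal(L/K)/N$ are procyclic, $\chi(\sigma)=q$, and $\sigma x\sigma^{-1}=x^q$ for $x\in N$ \cite[Theorem 7.5.3]{NSW}.
\end{proof}

\subsection{The dual of the \'etale wild kernel}

Put $A=\Qp/\Zp(-i)$, and write $A(L)$ for its $G_L$-invariants. Poitou--Tate duality \cite[Theorem 8.6.7]{NSW} identifies the Pontryagin dual of $\WK_{2i}(F_n)$ with the fine Selmer group
\[ R_i(F_n)=\ker\Big(H^1(G_S(F_n),A)\lra\bigoplus_{w\mid S}H^1(F_{n,w},A)\Big). \]
At a finite prime $w\nmid p$ with residue field of order $q$, the unramified classes form the group $A/(q^{-i}-1)A=0$. Thus $R_i(F_n)$ is the group of everywhere locally trivial classes in $H^1(F_n,A)$, and it does not depend on $S$. Put $R_i(F_\infty)=\varinjlim_nR_i(F_n)$. The dual of \eqref{codescent} is the restriction map
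\[ r_n:R_i(F_n)\lra R_i(F_\infty)^{G_n}. \]

\section{Codescent in $p$-adic Lie extensions}\label{codescent sec}

As in \cite[Section 4]{Lim}, the extension $F_\infty/F$ is ramified at finitely many primes and its group $G$ is uniform of dimension $d\geq1$. We let $S$ consist of the primes above $p$, the infinite primes and the ramified primes.

\begin{theorem}\label{main}
Suppose that $F_\infty\subseteq\Omega(F,E)$ for some elliptic curve $E/F$. Then $r_n$ has finite kernel and cokernel for every $n$, and the following hold.
\begin{itemize}
\item[$(a)$] We have $\ord_p(\ker r_n)=O(n)$ and $\ord_p(\coker r_n)=O(p^{(d-1)n})$. If $d=1$, both are bounded.
\item[$(b)$] If the decomposition group at every prime above $p$ has dimension at least $2$, then $\ord_p(\coker r_n)=O(np^{(d-2)n})$.
\item[$(c)$] The hypothesis of $(b)$ holds if $F_\infty$ contains $F(E[p^\infty])$, or contains $F(\sqrt[p^\infty]{\alpha})$ for some $\alpha\in F^\times$ which is not a root of unity.
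\end{itemize}
\end{theorem}

\begin{proof}
For $v\in S$, choose a prime of $F_\infty$ above $v$. Let $L_v=F_\infty F_v$ be the corresponding extension of $F_v$, let $D_v\subseteq G$ be its group, and put $t_v=\dim D_v$ and $D_{v,n}=D_v\cap G_n$. By inflation--restriction, the map
\[ h_n:H^1(G_S(F_n),A)\lra H^1(G_S(F_\infty),A)^{G_n} \]
has kernel $H^1(G_n,A(F_\infty))$, and its cokernel embeds in $H^2(G_n,A(F_\infty))$. Let $R'_n$ be the inverse image of $R_i(F_\infty)^{G_n}$ under $h_n$. Then $R_i(F_\infty)^{G_n}/h_n(R'_n)$ embeds in $\coker h_n$. A class in $R'_n$ becomes locally trivial over $F_\infty$, so localization embeds $R'_n/R_i(F_n)$ in the sum of the kernels of the local restriction maps. There are $[G:D_vG_n]$ primes of $F_n$ above $v$. They are conjugate, and at each of them this kernel is isomorphic to $H^1(D_{v,n},A(L_v))$. We obtain
\begin{align*}
\ord_p(\ker r_n)&\leq\ord_pH^1(G_n,A(F_\infty)),\\
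\ord_p(\coker r_n)&\leq\ord_pH^2(G_n,A(F_\infty))+\sum_{v\in S}[G:D_vG_n]\,\ord_pH^1(D_{v,n},A(L_v)).
\end{align*}

If $t_v=0$, as happens at the infinite primes, then $D_v$ is trivial and $v$ contributes nothing. Proposition \ref{exist} applies to $F_\infty/F$ and to $L_v/F_v$ for every finite $v$, since $L_v\subseteq\Omega(F_v,E)$. An element $\sigma$ acts on $A$ as $\chi(\sigma)^{-i}$, so Proposition \ref{key} applies to every cohomology group that remains. The two global terms are therefore $O(n)$, and $O(1)$ if $d=1$. By Lemma \ref{index}, the term at $v$ is
\[ O(p^{(d-1)n})\quad\text{if }t_v=1,\qquad O(np^{(d-2)n})\quad\text{if }t_v\geq2. \]
This proves the finiteness and $(a)$.

For $(b)$ it remains to see that $t_v\geq2$ at a ramified finite prime $v\nmid p$. The inertia group $N$ is nontrivial, procyclic and torsion-free, so $N\cong\Zp$. Frobenius acts on $N$ by an automorphism of infinite order, so $D_v/N$ is infinite as well.

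For $(c)$, let $v\mid p$ and suppose that $t_v\leq1$. In both cases $\mu_{p^\infty}\subseteq L_v$, so $t_v=1$. Assume first that $F_\infty\supseteq F(E[p^\infty])$. By (E1), the curve $E/F_v$ must be in case (E2). Any $\sigma\in I$ with $\chi(\sigma)$ of infinite order generates an open subgroup of $D_v$ and has the eigenvalue $1$ on $T$. Then $E$ has infinitely many torsion points over a finite extension of $\Qp$, which is impossible \cite[Proposition VII.6.3]{Sil}.

Assume next that $F_\infty\supseteq F(\sqrt[p^\infty]{\alpha})$. Choose a finite subextension $K$ of $L_v/F_v$ with $\Gal(L_v/K)\cong\Zp$. The Kummer class of $\alpha$ comes from $H^1(\Gal(L_v/K),\Zp(1))$, which is finite because $\chi$ is nontrivial on $\Gal(L_v/K)$. The Kummer map $K^\times\to\varprojlim_mK^\times/(K^\times)^{p^m}$ has finite kernel. Hence $\alpha$ is a root of unity, a contradiction.
\end{proof}

\begin{remark}
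The five statements of \cite{Lim} are the following special cases. In the first three, any curve $E$ may be used.
\begin{itemize}
\item[(1)] For a $\Zp$-extension, $(a)$ gives bounded kernel and cokernel. This is Proposition 4.2 there.
\item[(2)] For a $\Zp^d$-extension with $d\geq2$, parts $(a)$ and $(b)$ are the two assertions of Proposition 4.3.
\item[(3)] For $F(\mu_{p^\infty},\sqrt[p^\infty]{\alpha_1},\dots,\sqrt[p^\infty]{\alpha_{d-1}})$ of dimension $d\geq2$, some $\alpha_j$ is not a root of unity. We get the bounds $O(n)$ and $O(np^{(d-2)n})$ of Proposition 4.4.
\item[(4)] For $F(E[p^\infty])$ we have $d\leq4$. We get the bounds $O(n)$ and $O(np^{2n})$ of Proposition 4.5.
\item[(5)] For $F(E[p^\infty],\sqrt[p^\infty]{\alpha_1},\dots,\sqrt[p^\infty]{\alpha_r})$ we have $d\leq r+4$. We get the bounds $O(n)$ and $O(np^{(r+2)n})$ of Proposition 4.9.
\end{itemize}
\end{remark}

\section{Growth of \'etale wild kernels}\label{growth sec}

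The passage from codescent to growth is module theory, and here we proceed as in \cite[Propositions 5.1, 5.2, 5.7 and 5.9]{Lim}. Write $Y=\varprojlim_n\WK_{2i}(F_n)$.

\begin{proposition}\label{growth}
Let $F_\infty/F$ be as in Theorem \ref{main}.
\begin{itemize}
\item[$(a)$] If $G\cong\Zp$, then $\ord_p\WK_{2i}(F_n)=\mu(Y)p^n+\lambda(Y)n+O(1)$.
\item[$(b)$] If $G\cong\Zp^d$ with $d\geq2$, and $l_0$ is the invariant of Cuoco--Monsky, then
\[ \ord_p\WK_{2i}(F_n)=\mu(Y)p^{dn}+l_0(Y)np^{(d-1)n}+O(p^{(d-1)n}). \]
\item[$(c)$] Let $p$ be odd and $d\geq2$. Suppose that $F_\infty$ contains the cyclotomic $\Zp$-extension $F^{\mathrm{cyc}}$, and that $Y$ is finitely generated over $\Zp\ps H$, where $H=\Gal(F_\infty/F^{\mathrm{cyc}})$. Then
\[ \ord_p\big(\WK_{2i}(F_n)[p^n]\big)\leq\rank_{\Zp\ps H}(Y)\,np^{(d-1)n}+O(p^{(d-1)n}). \]
\end{itemize}
\end{proposition}

\begin{proof}
Each $\WK_{2i}(F_n)$ is finite \cite{Sou}, so each $Y_{G_n}$ is finite by Theorem \ref{main}. Hence $Y$ is finitely generated over $\Zp\ps G$, and it is torsion if $G$ is abelian. For such a module, the formulas in $(a)$ and $(b)$ hold for $\ord_p(Y_{G_n})$ by \cite[Proposition 5.3.17]{NSW} and \cite[Theorem 3.4]{CM}. Theorem \ref{main}$(a)$ transfers them to $\WK_{2i}(F_n)$.

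In $(c)$, the group $H$ is uniform of dimension $d-1$ because $G/H\cong\Zp$. Perbet's theorem \cite[Th\'eor\`eme 2.1]{Per}, applied to $H$, gives
\[ \ord_p\big(Y_{H^{p^n}}/p^n\big)=\rank_{\Zp\ps H}(Y)\,np^{(d-1)n}+O(p^{(d-1)n}). \]
By Theorem \ref{main}$(a)$, the map from this group to $\WK_{2i}(F_n)/p^n$ has cokernel of order $p^{O(n)}$. Finally, $\WK_{2i}(F_n)/p^n$ and $\WK_{2i}(F_n)[p^n]$ have the same order.
\end{proof}

\section{Examples}\label{examples sec}

We close with two illustrations of the theorem and a caution about its applications.

\begin{enumerate}
\item[(1)] Let $p$ be odd and let $F_\infty$ be a multi-False-Tate extension of $F=\Q(\mu_p)$ of dimension $d$. We may take $u=1+p$, and \eqref{explicit} gives, for all $n\geq0$,
\[ \ord_p(\ker r_n)\leq d\,\big(2n+2+v_p(i(i+1))\big). \]

\item[(2)] Let $E/F$ be any elliptic curve, possibly with complex multiplication. Let $F_\infty$ be generated by $E[p^\infty]$, all $\Zp$-extensions of $F$, and the $p$-power roots of finitely many elements of $F^\times$. After replacing $F$ by a finite subextension, the Galois group is uniform, and Theorem \ref{main} gives the bounds $O(n)$ and $O(np^{(d-2)n})$.

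\item[(3)] Theorems 5.3 and 5.5 of \cite{Lim} are deduced from the codescent estimates together with \cite[Proposition 2.4.1]{LimK}. As used there, that proposition concerns a group $G$ with a normal subgroup $H\cong\Zp^{d-1}$ and quotient $\Zp$. It asserts that
\[ \ord_p(M_{G_n})=\rank_{\Zp\ps H}(M)\,np^{(d-1)n}+O(p^{(d-1)n}) \]
for every $\Zp\ps G$-module $M$ which is finitely generated over $\Zp\ps H$ and has all $M_{G_n}$ finite. This fails in general, as we now show.

Let $p\geq5$, $a=(p+1)/2$ and $e\in\{1,1+p\}$. Let $G=H\rtimes\Gamma$, where $H$ and $\Gamma$ are copies of $\Zp$ with generators $h$ and $\gamma$, and $\gamma h\gamma^{-1}=h^e$. Let $\gamma$ act on $M=\Zp\ps H$ by $f\mapsto a(1+h)\,\gamma f\gamma^{-1}$. Since $a(1+h)$ is $1$ modulo the maximal ideal, this makes $M$ a $\Zp\ps G$-module, of rank one over $\Zp\ps H$. The eigenvalues of $\gamma^{p^n}$ on $\Zp[H/H^{p^n}]$ are
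\[ \lambda_\zeta=a^{p^n}\prod_{0\leq j<p^n}(1+\zeta^{e^j}),\qquad\zeta\in\mu_{p^n}. \]
They are algebraic integers divisible by $a$, so none is a root of unity. Thus $M_{G_n}$ is finite, and $\ord_p(M_{G_n})=\sum_\zeta v_p(\lambda_\zeta-1)$.

Suppose that $e=1$. Then $h$ and $\gamma$ act on $M/p=\Fp\ps X$ as $1+X$ and $1+X/2$. Taking logarithmic derivatives shows that no element of $G\setminus G^p$ acts trivially on $M/p$. Hence $\mu(M)=l_0(M)=0$, and $\ord_p(M_{G_n})=O(p^n)$ by \cite[Theorem 3.4]{CM}.

Suppose that $e=1+p$. If $\zeta$ has order $p^m>1$ and $\xi=\zeta^{p^{m-1}}$, then
\[ \log\lambda_\zeta=p^{n-m+1}\big(p^{m-1}\log a+\log(1+\xi)\big), \]
where $\log$ is the $p$-adic logarithm. The factor in parentheses is never zero, and $\log(1+\xi)\neq0$ because $p\geq5$. So its valuation is bounded independently of $m$, and $v_p(\lambda_\zeta-1)\leq n-m+O(1)$. The same bound holds for $\zeta=1$, with $m=0$. Summing over $\zeta$ gives $\ord_p(M_{G_n})=O(p^n)$ again.

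In both cases the asserted main term $np^n$ is absent. These are abstract modules, so they do not disprove the two arithmetic theorems. They show that those theorems need an argument beyond the codescent estimates and the hypotheses of the cited proposition. Neither Theorem \ref{main} nor Proposition \ref{growth} uses that proposition.
\end{enumerate}

\end{document}
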